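\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\mathrm{I}}

\begin{document}

\title{When Coverage Exceeds Credibility in Bayesian Multivariate Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study pointwise credible intervals for a multivariate monotone regression function. Wang and Ghosal expressed the limiting coverage of immersion-posterior intervals through a Gaussian functional, and found by simulation in dimensions one and two that it exceeds the credibility. We prove this inequality, strictly and at every level, for the averaged block immersion map in every dimension, provided that the function is not flat in any coordinate. The orders of the leading derivatives are arbitrary, and mixed derivatives are allowed. The proof rests on Gaussian isoperimetry and also settles the univariate case. Both restrictions are necessary: with a flat coordinate, or with the max--min or min--max map in high dimension, the limiting coverage can be arbitrarily close to zero. We then construct a credible interval whose limiting coverage equals its credibility in all these cases. It has the optimal order of length and requires neither recalibration nor knowledge of the local smoothness. Under normal errors, a companion interval with the same order of length is valid at every sample size for every monotone function.
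\end{abstract}

\section{Introduction}

Monotonicity allows a regression function to be estimated at a rate that adapts to its local behavior, but it makes inference difficult, since the limit laws are not normal and involve unknown derivatives. With several predictors, the available pointwise theory concerns the block max--min and min--max estimators of Fokianos {\em et al.} \cite{FLN} and Deng and Zhang \cite{DZ}. Han and Zhang \cite{HZ} derived their limit laws, which depend on the vector $\beta$ of orders of the first nonvanishing partial derivatives.

A convenient Bayesian approach is to sample from an unrestricted conjugate posterior and to map each draw to a monotone function; see Lin and Dunson \cite{LD}. For one predictor, Chakraborty and Ghosal \cite{CG} showed that the limiting coverage of the resulting credible intervals is governed by a universal law, the Bayes--Chernoff distribution. The same law appears for monotone densities \cite{CGd} and for the percentile bootstrap \cite{GJ}. Wang and Ghosal \cite{WG} extended the theory to several predictors using three block ``immersion maps'', and treated multivariate densities in \cite{WGd}. These papers report coverage above the nominal level, in contrast with the undercoverage found by Cox \cite{Cox} in smoothing problems. The evidence for the inequality is Monte Carlo tabulation of the limit laws. We know of no proof, even for one predictor.

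Among non-Bayesian procedures, the intervals of Deng {\em et al.} \cite{DHZ} are asymptotically exact when $\beta$ is known. For one predictor, Mallick {\em et al.} \cite{MSK} removed the need to know $\beta$ by proving that the limit law is symmetric and applying the HulC method \cite{KBW}. Cai {\em et al.} \cite{CLX} gave univariate intervals that are valid for all monotone functions and have nearly optimal length at each of them. Kwon and Kwon \cite{KK} studied adaptation to H\"older classes with several predictors.

In this paper, we determine for which dimensions, numbers of flat coordinates and immersion maps the coverage is guaranteed to be at least the credibility. After a probit transformation, the limiting posterior probability of an event is a contraction of the Gaussian data. This is a known property of Gaussian smoothing \cite{BL,MN}. Combined with the isoperimetric inequality \cite{Bor,ST}, it shows that the only possible cause of undercoverage is a displaced median. We prove that the median is correctly placed for the averaged map when no coordinate is flat, and that it can be badly displaced otherwise. We then give intervals that need none of these restrictions.

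Section~\ref{sec:model} describes the model and the posterior. Section~\ref{sec:cov} contains the results on the immersion posterior, and Section~\ref{sec:adapt} those on the new intervals. The proofs are in Section~\ref{sec:proofs}, except for a general Gaussian lemma, which is in the Appendix.

\section{Notations, Model, Prior, and Posterior Distribution}
\label{sec:model}

\subsection{Notations}
Vectors in $\RR^d$ are compared coordinatewise, and $u\succ0$ means that every coordinate is positive. We write $\|u\|=\max_k|u_k|$, and $|u|=\prod_ku_k$ for $u\succ0$. The vector of ones is $\one$, the $k$th unit vector is $e_k$, and $\Ind$ denotes an indicator. Hilbert space norms are written $\|\cdot\|_2$. The class of coordinatewise nondecreasing real functions on $[0,1]^d$ is $\cM$. The standard normal distribution function and density are $\Phi$ and $\phi$.

\subsection{Model}
The data $\mathbb D_n$ are $n$ independent copies of $(X,Y)$, where $Y=f_0(X)+\varepsilon$ and $f_0\in\cM$. The error $\varepsilon$ is independent of $X$, with mean $0$ and variance $\sigma_0^2\in(0,\infty)$. The target is $f_0(x_0)$ for a given $x_0\in(0,1)^d$. The following two assumptions are those of \cite{WG}.

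\begin{assumption}\label{A1}
The order $\beta_k$ of the first nonzero derivative of $f_0$ at $x_0$ in coordinate $k$ is finite for $k\le s$ and infinite for $k>s$, where $0\le s\le d$. Let $p(t)=\sum_l\partial^lf_0(x_0)t^l/l!$, summed over the multi-indices $l$ with $l_k=0$ for $k>s$ and $0<\sum_{k\le s}l_k/\beta_k\le1$. For every $K>0$, as $\omega\downarrow0$,
\[
\sup\big\{|f_0(x_0+t)-f_0(x_0)-p(t)|:\ x_0+t\in[0,1]^d,\ |t_k|\le K\omega^{1/\beta_k}\text{ for }k\le s\big\}=o(\omega).
\]
\end{assumption}

We call the coordinates $k>s$ {\em flat}. Put
\[
\kappa=\sum_{k\le s}\beta_k^{-1},\qquad \omega_n=n^{-1/(2+\kappa)},\qquad r_n=(\omega_n^{1/\beta_1},\dots,\omega_n^{1/\beta_s},1,\dots,1),
\]
so that $n|r_n|=\omega_n^{-2}$.

\begin{assumption}\label{A2}
$X$ has a density $g$ on $[0,1]^d$ with $0<g_-\le g\le g_+<\infty$, which is continuous in a neighborhood of $\{x\in[0,1]^d:x_k=x_{0,k}\text{ for }k\le s\}$. Also $\E|\varepsilon|^{2+2\kappa}<\infty$.
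\end{assumption}

Monotonicity forces $\beta_k$ to be odd and $\partial_k^{\beta_k}f_0(x_0)>0$ for $k\le s$. By Lemma 1 of \cite{HZ}, only terms with $\sum_{k\le s}l_k/\beta_k=1$ occur in $p$. Hence $p$ is multiplied by $\omega$ when each $t_k$, $k\le s$, is multiplied by $\omega^{1/\beta_k}$. It follows that $p$ is a limit of rescalings of $f_0-f_0(x_0)$, and so is monotone. Multiplying $\sum_{k\le s} l_k/\beta_k=1$ by the odd number $\prod_{k\le s}\beta_k$ shows that $\sum_k l_k$ is odd. Thus, whether or not mixed derivatives are present,
\begin{equation}\label{odd}
p(-t)=-p(t).
\end{equation}
Assumption~\ref{A1} for small $y$, and monotonicity for the remaining $y$, give a constant $c>0$ with
\begin{equation}\label{growth}
f_0(x_0+ye_k)-f_0(x_0)\ge cy^{\beta_k},\qquad 0\le y\le1-x_{0,k},\quad k\le s.
\end{equation}

\subsection{Prior and posterior distribution}
Divide the cube into a regular $J_1\times\dots\times J_d$ grid of cells, where $J_k\gg r_{n,k}^{-1}$ and $\prod_kJ_k\ll n\omega_n$. Under the prior, $f$ equals $\theta_j$ on cell $j$, and the $\theta_j$ are independent $\mathrm N(\zeta_j,\sigma^2\lambda_j^2)$, with $\zeta_j$ bounded and $\lambda_j$ bounded away from zero. The working likelihood is normal, and $\sigma^2$ is either estimated by marginal maximum likelihood or given an inverse-gamma prior. Given $\sigma$, the $\theta_j$ are again independent and normal under the posterior $\Pi(\cdot\,|\,\mathbb D_n)$.

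Let $N_j$ be the number of observations in cell $j$. With probability tending to one, all $N_j$ are positive (Lemma B.4 of \cite{WG}), and we work on this event. Let $j_0$ index the cell of $x_0$, and let $\bar\theta(j_1,j_2)$ be the $N_j$-weighted mean of $\theta_j$ over $j_1\preceq j\preceq j_2$. The three immersion maps of \cite{WG} take at $x_0$ the values
\[
T_1=\max_{j_1\preceq j_0}\min_{j_2\succeq j_0}\bar\theta(j_1,j_2),\qquad
T_2=\min_{j_2\succeq j_0}\max_{j_1\preceq j_0}\bar\theta(j_1,j_2),\qquad T_3=\frac{T_1+T_2}2 .
\]
These coincide when $d=1$. Let $q^{(i)}_{n,a}$ be the posterior $a$-quantile of $T_i$, with $q^{(i)}_{n,0}=-\infty$ and $q^{(i)}_{n,1}=\infty$. The interval $[q^{(i)}_{n,a},q^{(i)}_{n,b}]$ has credibility $b-a$.

\section{Coverage of Credible Intervals}
\label{sec:cov}

Extend $g$ by zero outside the cube, and let $\mu$ be the measure on $\RR^d$ with density
\[
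g_0(t)=g(x_{0,1},\dots,x_{0,s},\,x_{0,s+1}+t_{s+1},\dots,x_{0,d}+t_d).
\]
Let $W_1,W_2$ be independent Gaussian white noises with intensity $\mu$, and put $W=\sigma_0(W_1+W_2)$. Define
\[
\cU=\{u\succ0:u_k\le x_{0,k}\text{ for }k>s\},\qquad \cV=\{v\succ0:v_k\le1-x_{0,k}\text{ for }k>s\}.
\]
For $u\in\cU$ and $v\in\cV$, let $Q(u,v)=\prod_k[-u_k,v_k]$ and
\[
\bar W(u,v)=\frac{W(Q(u,v))}{\mu(Q(u,v))},\qquad \bar p(u,v)=\frac{\int_{Q(u,v)}p\,d\mu}{\mu(Q(u,v))},\qquad U=\bar W+\bar p .
\]
Finally, put
\[
Z_1=\sup_{u\in\cU}\inf_{v\in\cV}U(u,v),\qquad Z_2=\inf_{v\in\cV}\sup_{u\in\cU}U(u,v),\qquad Z_3=\frac{Z_1+Z_2}2 ,
\]
so that $Z_1\le Z_3\le Z_2$. Theorem 4.1 of \cite{WG}, evaluated at zero, states that under Assumptions~\ref{A1} and~\ref{A2},
\begin{equation}\label{WGlimit}
\Pi(T_i\le f_0(x_0)\,|\,\mathbb D_n)\rightsquigarrow Z_B^{(i)}:=\P(Z_i\le0\,|\,W_1),\qquad i=1,2,3.
\end{equation}
We take this limit as given. Let $G_i$ be the distribution function of $Z_B^{(i)}$. Theorem 4.2 of \cite{WG} expresses the limiting coverage through $G_i$ when $p$ has no mixed terms. Our first result compares the coverage with the credibility, and does not need that restriction.

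\begin{theorem}\label{thm:over}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}
\item[\rm(i)] For $i=1,2,3$, the function $G_i$ is continuous on $\RR$, and
\[
\P\big(q^{(i)}_{n,a}\le f_0(x_0)\le q^{(i)}_{n,b}\big)\to G_i(b)-G_i(a),\qquad 0\le a<b\le1.
\]
If $0<a<b<1$ and $0<G_i(a)<1$, then
\begin{equation}\label{spread}
\Phi^{-1}(G_i(b))-\Phi^{-1}(G_i(a))>\Phi^{-1}(b)-\Phi^{-1}(a).
\end{equation}
\item[\rm(ii)] Suppose that $s=d$, or more generally that $\mu$ is invariant under $t\mapsto-t$. Then
\[
G_3(b)=1-G_3(1-b)>b\qquad\text{for all }\tfrac12<b<1 .
\]
In particular, for every $0<\gamma<1$,
\[
\lim_{n\to\infty}\P\big(q^{(3)}_{n,\gamma/2}\le f_0(x_0)\le q^{(3)}_{n,1-\gamma/2}\big)>1-\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In case (ii), the unadjusted interval is valid without knowledge of $\beta$. This includes functions such as $(x_1+x_2-1)^3$ at $(1/2,1/2)$, whose mixed derivatives put them outside the recalibration tables of \cite{WG}. Moreover, each target coverage in $(0,1)$ is attained by the equal-tailed interval at exactly one credibility level, and this level is smaller than the target. Recalibration therefore always shortens the interval.
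\end{remark}

\begin{remark}
For $d=s=\beta_1=1$, $G_3$ is the Bayes--Chernoff distribution. The theorem thus proves the overcoverage reported in \cite{CG,CGd,GJ}.
\end{remark}

One would like the conclusion of (ii) to hold for all three maps under Assumptions~\ref{A1} and~\ref{A2} alone. The next result shows that it does not.

\begin{theorem}\label{thm:under}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}
\item[\rm(i)] Suppose that $s<d$, $g\equiv1$, and $f_0$ does not depend on its last argument. As $x_{0,d}\downarrow0$ with the other coordinates fixed, $G_i(b)\to0$ for every $b<1$ and $i=1,2,3$.
\item[\rm(ii)] If $s=d\ge2$, then $G_1(1/2)<1/2<G_2(1/2)$.
\item[\rm(iii)] Let $f_0(x)=x_1+\dots+x_d$ and $g\equiv1$. As $d\to\infty$, $G_1(b)\to0$ and $G_2(b)\to1$ for every $0<b<1$.
\end{enumerate}
\end{theorem}

In (i), and for $T_1$ and $T_2$ in (iii), the limiting coverage of the equal-tailed interval tends to zero at every credibility level. So in the presence of a flat coordinate, no recalibration that ignores the position of $x_0$ can work. The two theorems together give the following classification.

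\begin{corollary}
Fix $d$, $s$ and $i$. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] Whenever Assumptions~\ref{A1} and~\ref{A2} hold with these $d$ and $s$, every interval $[q^{(i)}_{n,a},q^{(i)}_{n,b}]$ with $a\le1/2\le b$ has limiting coverage at least $b-a$.
\item[\rm(b)] $s=d$, and either $i=3$ or $d=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:over}(ii) shows that (b) implies (a). If $s<d$, apply Theorem~\ref{thm:under}(i) to $f_0(x)=\sum_{k\le s}x_k$. If $s=d\ge2$, then by Theorem~\ref{thm:under}(ii) and continuity, $(-\infty,q^{(1)}_{n,b}]$ and $[q^{(2)}_{n,1-b},\infty)$ undercover for all $b\ge 1/2$ close enough to $1/2$.
\end{proof}

The tables in \cite{WG} suggest that for $d=2$ the two-sided intervals from $T_1$ and $T_2$ still overcover. We do not decide this, nor do we quantify the excess in Theorem~\ref{thm:over}(ii).

\section{Adaptive Credible Intervals}
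\label{sec:adapt}

We now replace the max--min operation by an empirical Bayes choice of a cell that is symmetric about $x_0$. As in the univariate construction of \cite{CLX}, the size of the cell is chosen from differences of local means, and one-sided means control the bias. Here $d$ side lengths have to be chosen, and this is done without a logarithmic loss.

For $A\subset\RR^d$, let $N_A$, $\bar Y_A$ and $S_A^2$ be the number, mean and sample variance of the $Y_i$ with $X_i-x_0\in A$. Put $\rho_k=\min(x_{0,k},1-x_{0,k})$, and define
\[
\cH=\{h:h_k=\rho_k2^{-m_k},\ m_k=0,1,2,\dots\},\qquad C(h)=\prod_k(3h_k/4,h_k].
\]
Among the finitely many $h\in\cH$ for which $N_{C(h)}$ and $N_{-C(h)}$ are positive, let $\hat h$ minimize
\begin{equation}\label{crit}
|D(h)|+(n|h|)^{-1/2},\qquad D(h)=\bar Y_{C(h)}-\bar Y_{-C(h)} .
\end{equation}
Ties are broken by a fixed rule, and $\hat h=\rho$ if there is no such $h$.

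Let $\mathcal C$ be the union of all the $C(h)$ and their images under sign changes of the coordinates. Let $\delta_n\le1$ be a power of $1/2$ with $1/\delta_n=O(\log n)$; the choice $\delta_n=1$ is allowed. Define the cells
\[
A_0=\{t:|t_k|\le\delta_n\hat h_k\text{ for all }k\}\setminus\mathcal C,\qquad A_\pm=A_0\cap\{\pm t\succ0\}.
\]
Removing $\mathcal C$ takes away a fraction $2^{-d}$ of the volume in each orthant.

For a cell $A$, model the responses in it as $\mathrm N(\theta_A,\sigma^2)$, with prior $d\theta_A\,d\sigma/\sigma$. The posterior $a$-quantile of $\theta_A$ is
\[
q_a(A)=\bar Y_A+\tau_{N_A-1,a}\,S_A/\sqrt{N_A},
\]
where $\tau_{m,a}$ is the $a$-quantile of Student's law with $m$ degrees of freedom. For $0<\gamma<3/4$ and $b=\sqrt{1-\gamma}$, consider
\[
I_n=[q_{\gamma/2}(A_0),\,q_{1-\gamma/2}(A_0)],\qquad I_n'=[q_{1-b}(A_-),\,q_b(A_+)].
\]
An endpoint is taken to be infinite if its cell contains fewer than $\max(2,\log n)$ observations, and $I_n'$ is empty if its endpoints cross. A monotone function has $\theta_{A_-}\le f(x_0)\le\theta_{A_+}$. Under independent priors on the two cells, the bounds $\theta_{A_-}\ge q_{1-b}(A_-)$ and $\theta_{A_+}\le q_b(A_+)$ hold together with posterior probability $1-\gamma$. Neither interval uses $s$, $\beta$, $g$ or $\sigma_0$.

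\begin{theorem}\label{thm:adapt}
\begin{enumerate}
\item[\rm(i)] Let the design be arbitrary. If $\varepsilon$ is normal, then $\P(f_0(x_0)\in I_n')\ge1-\gamma$ for every $n$ and every $f_0\in\cM$. For any error law with mean zero and finite positive variance,
\[
\liminf_{n\to\infty}\inf_{f_0\in\cM}\P(f_0(x_0)\in I_n')\ge1-\gamma .
\]
\item[\rm(ii)] Under Assumptions~\ref{A1} and~\ref{A2}, for any $0\le s\le d$,
\[
\P(f_0(x_0)\in I_n)\to1-\gamma,
\]
and both intervals have length $O_\P(\delta_n^{-d/2}\omega_n)$. If $\delta_n\to0$, then also $\P(f_0(x_0)\in I_n')\to1-\gamma$.
\end{enumerate}
\end{theorem}

With $\delta_n=1$, both intervals have length $O_\P(\omega_n)$; the first is asymptotically exact and the second is valid on all of $\cM$. The interval $I_n'$ has both properties at the cost of an arbitrarily slowly growing factor in its length. The standard two-point argument explains this cost.

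\begin{proposition}\label{prop:lower}
Let $\varepsilon$ be normal and let Assumptions~\ref{A1} and~\ref{A2} hold. If a statistic $\hat q_n$ satisfies $\liminf_n\inf_{f\in\cM}\P_f(f(x_0)\le\hat q_n)\ge b$, then for some constant $C$ and all $y>0$,
\[
\limsup_{n\to\infty}\P_{f_0}\big(\hat q_n<f_0(x_0)+y\omega_n\big)\le1-b+Cy^{1+\kappa/2}.
\]
\end{proposition}

Hence no interval that is valid on $\cM$ at a level above $1/2$ has length $o_\P(\omega_n)$. Suppose further that $s\ge1$ and that $\hat q_n$ has limiting coverage exactly $b$ at $f_0$. Then any limit law of $(\hat q_n-f_0(x_0))/\omega_n$ gives mass $o(y)$ to $(0,y)$, which excludes normal laws and their mixtures.

\section{Proofs}
\label{sec:proofs}

\subsection{Properties of the limiting process}

We use two standard facts. First, for $\psi\in L^2(\mu)$, let $W+\psi$ denote $B\mapsto W(B)+\int_B\psi\,d\mu$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for any measurable set $F$ of paths,
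\begin{equation}\label{CM}
\P(W\in F)\ge\exp\{-\|\psi\|_2^2/(2\sigma_0^2)\}\,\P(W+\psi\in F)^2 .
\end{equation}

Second, suppose that events $E_\lambda$, $\lambda=2^{-j}$, have probabilities bounded away from zero, and that $E_\lambda$ depends only on $W$ restricted to $\{|t_k|\le\lambda\}$. Then almost surely infinitely many of them occur. Indeed, this event has positive probability, and it is a tail event for the independent restrictions of $W$ to the sets $\{2^{-j-1}<|t_k|\le2^{-j}\}$. We call this the {\em slab principle}.

\begin{lemma}\label{lem:basic}
For $w\succ0$, let $M(w)=\sup\{|\bar W(u,v)|:u\in\cU,\ v\in\cV,\ u+v\succeq w\}$.
\begin{enumerate}
\item[\rm(a)] $\E M(w)^2\le2\sigma_0^2\,64^dg_+/(g_-^2|w|)$.
\item[\rm(b)] As $\|u\|\to\infty$, $\bar p(u,v)\to-\infty$ uniformly for bounded $v$. As $\|v\|\to\infty$, $\bar p(u,v)\to\infty$ uniformly for bounded $u$.
\item[\rm(c)] $\P(\sup_uU(u,v)<0)>0$ for each $v\in\cV$, and $\P(\inf_vU(u,v)>0)>0$ for each $u\in\cU$.
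\item[\rm(d)] Each $Z_i$ is finite almost surely, and $\P(Z_i=0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $Q(u,v)$ into its $2^d$ orthant parts. The noise of each part is a $d$-parameter martingale, so Cairoli's form of Doob's inequality \cite{Cai} bounds the second moment of its maximum by $4^d$ times its terminal variance. By the Cauchy--Schwarz inequality,
\[
\E\sup_{u,v\preceq y}W(Q(u,v))^2\le2\sigma_0^2\,8^d\mu(Q(y,y))\le2\sigma_0^2\,16^dg_+|y| .
\]
For $j\in\{0,1,\dots\}^d$, consider the pairs with $2^{j_k}w_k\le u_k+v_k<2^{j_k+1}w_k$ for all $k$. For these, $\mu(Q(u,v))\ge g_-2^{\sum j_k}|w|$. Apply the last display with $y_k=2^{j_k+1}w_k$ and sum over $j$.

(b) Only coordinates $k\le s$ can be large. If $\|v\|\le R$, then on $Q(u,v)$ we have $p(t)\le p(R,\dots,R,t_k,R,\dots,R)$. The right side is a polynomial in $t_k$ of odd degree $\beta_k$ with positive leading coefficient. Its mean over $[-u_k,v_k]$ tends to $-\infty$ as $u_k\to\infty$, uniformly in $v_k\le R$. The second claim is symmetric.

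(c) Choose $C$ with $\P(M(v)\le C)\ge1/2$, and then $R$ with $\bar p(u,v)\le-C-1$ for $\|u\|>R$. Let $\psi=-(C+1+p(v))\Ind_{Q(R\one,v)}$. On $\{M(v)\le C\}$, replacing $W$ by $W+\psi$ makes $U(u,v)\le-1$ for all $u$. Now use \eqref{CM}. The second claim is symmetric.

(d) Fix $u^0\in\cU$ and $v^0\in\cV$. Since $\inf_vU(u^0,v)\le Z_1\le Z_2\le\sup_uU(u,v^0)$, finiteness follows from (a) and (b).

We next localize the supremum in $Z_1$, in the spirit of \cite{HZ}. Put $m(u)=\inf_vU(u,v)$. By (a) and (b), $m(u)\to-\infty$ as $\|u\|\to\infty$. Fix $k$ and an integer $R\ge\|v^0\|$. For small $\lambda$, let $v^\lambda$ be $v^0$ with its $k$th coordinate replaced by $\lambda$, and let
\[
E_\lambda=\{\bar W(u,v^\lambda)\le-\lambda^{-1/2}\text{ for all }u\in\cU\text{ with }u_k\le\lambda,\ \|u\|\le R\}.
\]
By (a), $\P(M(v^\lambda)\le C\lambda^{-1/2})\ge1/2$ for a constant $C$ free of $\lambda$. The function
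\[
-(C+1)\lambda^{-1/2}\,\Ind\{|t_k|\le\lambda,\ \|t\|\le R\}
\]
has bounded norm in $L^2(\mu)$, and adding it to $W$ takes that event into $E_\lambda$. By \eqref{CM} and the slab principle, $E_\lambda$ occurs for arbitrarily small $\lambda$. Thus $m(u)\to-\infty$ as $u_k\to0$, uniformly over $\|u\|\le R$.

Consequently, almost surely there is $\eta>0$ such that $Z_1$ is the supremum of $m$ over $\cU_\eta=\{u\in\cU:\eta\one\preceq u\preceq\eta^{-1}\one\}$. By (a) and (b), there is also $R'$ such that $U(u,v)>Z_1+1$ for $u\in\cU_\eta$ and $\|v\|>R'$. Let $\psi(t)=e^{-\|t\|}$ and $c>0$. Replacing $W$ by $W+c\psi$ increases every $U(u,v)$, and does so by at least a fixed positive amount on $\cU_\eta\times\{\|v\|\le R'\}$. So almost surely this replacement strictly increases $Z_1$, for every $c>0$. By symmetry the same holds for $Z_2$, and hence for $Z_3$.

Write $W=W'+\zeta\psi$, with $\zeta$ a nondegenerate normal variable independent of $W'$. For almost every $W'$, the equation $Z_i=0$ has at most one solution $\zeta$ outside a null set. Hence $\P(Z_i=0)=0$.
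\end{proof}

\subsection{Proof of Theorem~\ref{thm:over}}

Expanding $W_1$ and $W_2$ in an orthonormal basis of $L^2(\mu)$ puts the event $\{Z_i\le0\}$ in the setting of Lemma~\ref{lem:gauss}. Its probability lies in $(0,1)$ by Lemma~\ref{lem:basic}(c). We check that it is not a half-space.

Suppose that $\{Z_i\le0\}=\{W(e)\le c\}$ almost surely, for some nonzero $e\in L^2(\mu)$. For $v\in\cV$, the event $E_v=\{\sup_uU(u,v)<0\}$ has positive probability, is contained in $\{Z_i\le0\}$, and depends only on $W$ restricted to $\{t_1\le v_1\}$. If $e$ did not vanish on $\{t_1>v_1\}$, then $W(e)$ would be a nondegenerate normal variable given that restriction. This would give $\P(E_v,\,W(e)>c)>0$, which is impossible. Letting $v_1\downarrow0$ shows that $e=0$ $\mu$-almost everywhere on $\{t_1>0\}$. The events $\{\inf_vU(u,v)>0\}\subset\{Z_i>0\}$ show in the same way that $e=0$ on $\{t_1<0\}$, a contradiction. Lemma~\ref{lem:gauss} now gives the continuity of $G_i$ and \eqref{spread}.

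Given $\mathbb D_n$ and $\sigma$, we can write $\theta=\theta'+\zeta\one$, with $\zeta$ a nondegenerate normal variable independent of $\theta'$. Then $T_i(\theta)=T_i(\theta')+\zeta$, so the posterior distribution function of $T_i$ is continuous and strictly increasing. Therefore $q^{(i)}_{n,a}\le f_0(x_0)\le q^{(i)}_{n,b}$ if and only if $a\le\Pi(T_i\le f_0(x_0)\,|\,\mathbb D_n)\le b$. Together with \eqref{WGlimit} and the continuity of $G_i$, this proves (i).

For (ii) we use the reflection from Proposition 4.2 of \cite{WG}, which \eqref{odd} extends to mixed terms. If $s=d$, then $\mu$ is a multiple of Lebesgue measure and so is symmetric. When $\mu$ is symmetric, $\cU=\cV$, and replacing $W_l(B)$ by $-W_l(-B)$, $l=1,2$, preserves the joint law of the noises. By \eqref{odd}, it turns $U(u,v)$ into $-U(v,u)$, and hence $(Z_1,Z_2,Z_3)$ into $(-Z_2,-Z_1,-Z_3)$. Since $\P(Z_i=0)=0$ and each $G_i$ is continuous,
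\begin{equation}\label{reflect}
G_3(b)=1-G_3(1-b),\qquad G_1(b)=1-G_2(1-b).
\end{equation}
In particular $G_3(1/2)=1/2$. Taking $a=1/2$ in \eqref{spread} gives $G_3(b)>b$ for $1/2<b<1$. The equal-tailed interval has limiting coverage $2G_3(1-\gamma/2)-1>1-\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:under}}

Since $\E Z_B^{(i)}=\P(Z_i\le0)$, Markov's inequality gives
\begin{equation}\label{markov}
G_i(b)\le\P(Z_i>0)/(1-b).
\end{equation}

{\em Part} (i). The polynomial $p$ does not depend on $x_{0,d}$. As $g\equiv1$, we may use a single white noise on $\RR^d$ for all values of $x_{0,d}$; only $\cU$ and $\cV$ change. For $0<\lambda\le1/2$, put $\omega=\lambda^{-1/(2+\kappa)}$ and
\[
v^\lambda=(\omega^{1/\beta_1},\dots,\omega^{1/\beta_s},\,1-x_{0,s+1},\dots,1-x_{0,d-1},\,\lambda).
\]
Let $E_\lambda=\{\sup_uU(u,v^\lambda)<0\}$, where the supremum is over $u\succ0$ with $u_k\le x_{0,k}$ for $s<k<d$ and $u_d\le\lambda$.

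The linear map that multiplies $t_k$ by $\omega^{1/\beta_k}$ for $k\le s$, and $t_d$ by $\lambda$, has Jacobian $\omega^{-2}$. It multiplies $\bar p$ by $\omega$ and, in law, $\bar W$ by $\omega$. So $\P(E_\lambda)$ does not depend on $\lambda$. It is positive by Lemma~\ref{lem:basic}(c), applied with $x_{0,d}=1/2$. By the slab principle, $\P(\bigcup_{j=1}^mE_{2^{-j}})\to1$ as $m\to\infty$. If $x_{0,d}\le2^{-m}$, each event in this union implies $Z_2<0$, and hence $Z_i<0$ for all $i$. Now apply \eqref{markov}.

\medskip
{\em Part} (ii). We first show that $\P(Z_1<0<Z_2)>0$. Let $\chi$ be the piecewise linear function through $(0,0)$, $(1,1)$, $(3,-1)$ and $(4,0)$, equal to zero beyond $4$. For $d=2$, there is a bounded, compactly supported $\psi$ with
\[
\int_{Q(u,v)}\psi(t)\,dt=|\chi(u_1)\chi(u_2)|-|\chi(v_1)\chi(v_2)|+\chi(v_1)\chi(u_2).
\]
Indeed, each term is a product of two Lipschitz functions vanishing at zero, and so is an integral over one quadrant of $Q(u,v)$.

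Let $\cS=\{(1,1),(3,3)\}$. Given $u$, choose $v\in\cS$ with $\chi(v_1)\chi(u_2)=-|\chi(u_2)|$. The integral is then at most $-1$. Given $v$, choose $u\in\cS$ with $\chi(v_1)\chi(u_2)=|\chi(v_1)|$. The integral is then at least $1$. For $d>2$, multiply $\psi$ by $\prod_{k>2}\Ind\{|t_k|\le1\}$ and pad the points of $\cS$ with ones. Both properties persist.

Choose $C$ with $\P(M(\one)\le C)\ge1/2$, and $R$ with $\bar p(u,v)\le-C-1$ for $\|u\|>R$ and $v\in\cS$. On $\{M(\one)\le C\}$, replace $W$ by $W+c\psi$, and for each $u$ use the $v$ chosen above. Then $U(u,v)\le-1$ if $\|u\|>R$, and $U(u,v)\le C+p(3\cdot\one)-c(R+3)^{-d}$ otherwise. Hence $Z_1\le-1$ for large $c$, and symmetrically $Z_2\ge1$. By \eqref{CM}, $\P(Z_1<0<Z_2)>0$.

We have $G_1\le G_2$, and $G_1(1/2)+G_2(1/2)=1$ by \eqref{reflect}. Lemma~\ref{lem:gauss}(c), applied to $\{Z_2\le0\}\subset\{Z_1\le0\}$, excludes $G_1(1/2)=G_2(1/2)=1/2$. This proves (ii).

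\medskip
{\em Part} (iii). By \eqref{markov} and \eqref{reflect}, it suffices to show that $\P(Z_1\le0)\to1$. Rescaling $(u,v)$ and multiplying $U$ by a positive constant, we may assume that $W$ is a standard white noise and
\[
U(u,v)=\frac{\Xi(u,v)}{|u+v|^{1/2}}+\sum_k(v_k-u_k),\qquad \Xi(u,v)=\frac{W(Q(u,v))}{|u+v|^{1/2}} .
\]
Lemma~\ref{lem:basic}(a) gives $\E M(99\cdot\one)^2\le(64/99)^d$. So with probability tending to one, $U(u,99\cdot\one)<0$ for all $u$ outside $\Delta=\{u\succeq0:\sum_k u_k\le100d\}$.

Let $v\in\{1/8,1/4\}^d$. If $\Xi(u,v)\le-1$, then $U(u,v)<0$. This is clear when $\sum_k u_k\ge d/4$. Otherwise $|u+v|\le2^{-d}$ by the arithmetic--geometric mean inequality, so that $U(u,v)\le-2^{d/2}+d/4<0$.

By the Varshamov--Gilbert bound, for large $d$ there is a set $\cS\subset\{1/8,1/4\}^d$ of $d^2$ points, any two of which differ in at least $d/4$ coordinates. It remains to prove that
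\begin{equation}\label{game}
\P\Big(\sup_{u\in\Delta}\min_{v\in\cS}\Xi(u,v)\le-1\Big)\to1 .
\end{equation}

Fix $u\in\Delta$. At most $d/8$ of its coordinates exceed $800$. For distinct $v,v'\in\cS$, the correlation of $\Xi(u,v)$ and $\Xi(u,v')$ is therefore
\[
\prod_{k:v_k\ne v_k'}\Big(\frac{u_k+1/8}{u_k+1/4}\Big)^{1/2}\le\Big(\frac{6401}{6402}\Big)^{d/16}.
\]
So the covariance matrix of $(\Xi(u,v):v\in\cS)$ has eigenvalues in $[1-\eta,1+\eta]$, where $\eta=d^2(6401/6402)^{d/16}\to0$. Comparing its density with that of independent $\mathrm N(0,1+\eta)$ variables gives, for large $d$ and an absolute constant $c>0$,
\[
\P\Big(\min_{v\in\cS}\Xi(u,v)>-2\Big)\le\Big\{\Big(\frac{1+\eta}{1-\eta}\Big)^{1/2}\Phi(2)\Big\}^{d^2}\le e^{-cd^2}.
\]
The grid $\Delta\cap d^{-8}\mathbb Z^d$ has $e^{O(d\log d)}$ points. With probability tending to one, the minimum is thus at most $-2$ at every grid point.

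For $v\in\cS$, the correlation of $\Xi(u,v)$ and $\Xi(u',v)$ is
\[
\prod_k\Big(\frac{\min(u_k,u_k')+v_k}{\max(u_k,u_k')+v_k}\Big)^{1/2}\ge1-8d\|u-u'\|,
\]
so $\E(\Xi(u,v)-\Xi(u',v))^2\le16d\|u-u'\|$. Dudley's entropy bound (Corollary 2.2.8 of \cite{VW}) yields
\[
\E\sup_{\substack{u,u'\in\Delta\\ \|u-u'\|\le d^{-8}}}|\Xi(u,v)-\Xi(u',v)|\le C\int_0^{4d^{-7/2}}\sqrt{d\log(1+1600d^2/\epsilon^2)}\,d\epsilon=O\big(d^{-3}\sqrt{\log d}\big).
\]
The sum over the $d^2$ points of $\cS$ tends to zero. Rounding $u$ down to the grid proves \eqref{game}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

Let $\mathcal F$ be generated by the design and the responses with $X_i-x_0\in\mathcal C$. Given $\mathcal F$, the cells are fixed, and the errors in $A_0$ are independent with their original law. The cells $A_+$ and $A_-$ are disjoint.

\medskip
{\em Part} (i). Condition on $\mathcal F$, write $N=N_{A_+}$ and $S=S_{A_+}$, and suppose that $N\ge\max(2,\log n)$; otherwise the upper endpoint is infinite. Since $f_0\ge f_0(x_0)$ on $x_0+A_+$, we have $q_b(A_+)\ge f_0(x_0)$ whenever
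\begin{equation}\label{tstat}
\sqrt N\,\bar\varepsilon\ge-\tau_{N-1,b}\,S,
\end{equation}
where $\bar\varepsilon$ is the mean error in $A_+$. Note that $\tau_{N-1,b}>0$.

For normal errors, $(N-1)S^2/\sigma_0^2$ is independent of $\bar\varepsilon$ and has a noncentral chi-square law, which is stochastically larger than the central one. Hence \eqref{tstat} has probability at least $b$.

For general errors, let $w$ be the unit vector proportional to the centered values $f_0(X_i)$ in the cell, with $w=0$ if these vanish. Then
\[
(N-1)S^2\ge\sum_i(\varepsilon_i-\bar\varepsilon)^2-\Big(\sum_iw_i\varepsilon_i\Big)^2,
\]
and the last square has mean at most $\sigma_0^2$. By the law of large numbers and the central limit theorem, \eqref{tstat} has probability at least $b-o(1)$, uniformly in $w$ and $N\ge\log n$.

The lower endpoint is treated in the same way and is conditionally independent of the upper one. As $b^2=1-\gamma$, (i) follows.

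\medskip
{\em Part} (ii). We first show that for every $\epsilon>0$ there is $L$ such that
\begin{equation}\label{tight}
\liminf_{n\to\infty}\P\big(L^{-1}\le\hat h_k/r_{n,k}\le L\text{ for all }k\big)\ge1-2\epsilon .
\end{equation}

Let $h^\circ$ be the largest element of $\cH$ with $h^\circ\preceq r_n$, so that $h^\circ_k\ge\rho_kr_{n,k}$. The sets $\pm C(h^\circ)$ contain of the order of $\omega_n^{-2}$ observations, and $f_0(x_0+t)-f_0(x_0)=O(\omega_n)$ on them. Hence the criterion \eqref{crit} is $O_\P(\omega_n)$ at $h^\circ$. So there is $K$ such that, for large $n$ and with probability at least $1-\epsilon$,
\begin{equation}\label{good}
|D(\hat h)|\le K\omega_n,\qquad \hat h\in\cH_n:=\{h\in\cH:|h|\ge K^{-2}|r_n|\}.
\end{equation}
The set $\cH_n$ has $O(\log^dn)$ elements, and $\omega_n^{-2}\ge n^{2/(2+d)}$. By Chebyshev's inequality and a union bound, with probability tending to one all the sets $\pm C(h)$, $h\in\cH_n$, contain at least $c\omega_n^{-2}$ observations. Condition on such a design. Then $D(h)$ has variance at most $C\omega_n^2$ for all $h\in\cH_n$.

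For $m\ge0$, let $\cH_{n,m}$ consist of the $h\in\cH_n$ with $2^m<\max_kh_k/r_{n,k}\le2^{m+1}$. For such $h$, every ratio $h_k/r_{n,k}$ is at least $K^{-2}2^{-(d-1)(m+1)}$, so $\cH_{n,m}$ has at most $C(m+1)^d$ elements. The largest ratio is attained at some $k\le s$, since the others are at most $1/2$. By monotonicity and \eqref{growth}, the mean of $D(h)$ is at least
\[
f_0(x_0+3h_ke_k/4)-f_0(x_0)\ge c2^m\omega_n .
\]
For large $m_0$, Chebyshev's inequality now gives
\[
\P\Big(|D(h)|\le K\omega_n\text{ for some }h\in\bigcup_{m\ge m_0}\cH_{n,m}\Big)\le C\sum_{m\ge m_0}(m+1)^d4^{-m}\le\epsilon .
\]
Outside this event, \eqref{good} forces $\hat h_k/r_{n,k}\le2^{m_0}$ for all $k$. The lower bound on $|\hat h|$ in \eqref{good} then bounds each ratio from below. This proves \eqref{tight}.

Only boundedly many $h\in\cH$ satisfy the inequalities in \eqref{tight}. It is thus enough to estimate cell counts and biases for a deterministic sequence of such $h$. For each $A\in\{A_0,A_+,A_-\}$, the count $N_A$ is of exact order $\delta_n^d\omega_n^{-2}\gg\log n$ in probability, and $f_0(x_0+t)-f_0(x_0)=O(\omega_n)$ on $A$. Let $\Delta_A$ be the mean of $f_0(X_i)-f_0(x_0)$ in the cell. Then
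\begin{equation}\label{bias}
\sqrt{N_A}\,\Delta_A=O_\P(\delta_n^{d/2}).
\end{equation}

For $A_0$ we can say more. This cell is invariant under changing the signs of $t_1,\dots,t_s$, and $g_0$ does not depend on these variables. So $\int_{A_0}pg_0=0$ by \eqref{odd}. By Assumption~\ref{A2}, $g(x_0+t)-g_0(t)\to0$ uniformly on $A_0$. With $V_n$ the volume of $A_0$, the sum
\[
\sum_ip(X_i-x_0)\,\Ind\{X_i-x_0\in A_0\}
\]
therefore has mean $o(nV_n\omega_n)$ and variance $O(nV_n\omega_n^2)$. Since $nV_n\to\infty$, Assumption~\ref{A1} gives $\Delta_{A_0}=o_\P(\omega_n)$, and so $\sqrt{N_{A_0}}\,\Delta_{A_0}\to0$ in probability.

Return to the selected cells. Given $\mathcal F$, the law of large numbers and the central limit theorem show that $S_A\to\sigma_0$ in probability and that
\[
\sqrt{N_A}\,\big(\bar Y_A-f_0(x_0)-\Delta_A\big)/S_A\rightsquigarrow\mathrm N(0,1),
\]
independently for $A_+$ and $A_-$. Hence $I_n$ has limiting coverage $1-\gamma$. If $\delta_n\to0$, then \eqref{bias} shows that $I_n'$ has limiting coverage $b^2=1-\gamma$. Finally, every endpoint is within $O_\P(\delta_n^{-d/2}\omega_n)$ of $f_0(x_0)$. \qed

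\subsection{Proof of Proposition~\ref{prop:lower}}

Let $f_1=\max(f_0,\,f_0(x_0)+y\omega_n)$ on $\{x\succeq x_0\}$, and $f_1=f_0$ elsewhere. Then $f_1\in\cM$, $f_1(x_0)=f_0(x_0)+y\omega_n$, and $0\le f_1-f_0\le y\omega_n$. By \eqref{growth}, the two functions differ on a set of volume at most $C(y\omega_n)^\kappa$. The Kullback--Leibler divergence between the two laws of $\mathbb D_n$ is thus at most $Cn(y\omega_n)^{2+\kappa}=Cy^{2+\kappa}$. Since $\P_{f_1}(\hat q_n<f_1(x_0))\le1-b+o(1)$, Pinsker's inequality gives the result. \qed

\appendix
\section{Appendix}

Let $\xi$ and $\xi'$ be independent sequences of independent standard normal variables, each with law $\nu$ on $\RR^{\mathbb N}$. Let $\mathbb K$ be the unit ball of $\ell^2$. The Gaussian isoperimetric inequality \cite{Bor,ST} states that for every Borel set $S$ and $r>0$,
\begin{equation}\label{iso}
\Phi^{-1}(\nu(S+r\mathbb K))\ge\Phi^{-1}(\nu(S))+r .
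\end{equation}
The set $S+r\mathbb K$ is analytic, and hence $\nu$-measurable.

\begin{lemma}\label{lem:gauss}
Let $E=\{\xi+\xi'\in A\}$ for a Borel set $A$, with $0<\P(E)<1$. Let $G$ be the distribution function of $\P(E\,|\,\xi)$.
\begin{enumerate}
\item[\rm(a)] $G$ is continuous on $\RR$.
\item[\rm(b)] Suppose that $E$ is not almost surely equal to a half-space $\{\langle e,\xi+\xi'\rangle\le c\}$ with $e\in\ell^2$. If $0<a<b<1$ and $0<G(a)<1$, then
\[
\Phi^{-1}(G(b))-\Phi^{-1}(G(a))>\Phi^{-1}(b)-\Phi^{-1}(a).
\]
\item[\rm(c)] Let $E'=\{\xi+\xi'\in A'\}$, with $A'\subset A$ and $\P(E\setminus E')>0$, and let $G'$ be the distribution function of $\P(E'\,|\,\xi)$. Then $G'(a)>G(a)$ whenever $0<G(a)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi(x)=\P(x+\xi'\in A)$, so that $\P(E\,|\,\xi)=\pi(\xi)$. For $h\in\ell^2$, the Cameron--Martin formula gives
\begin{equation}\label{shift}
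\pi(x+h)=\E\big[\Ind_A(x+\xi')\exp\{\langle h,\xi'\rangle-\|h\|_2^2/2\}\big].
\end{equation}
So $h\mapsto\pi(x+h)$ is Fr\'echet differentiable on $\ell^2$, and real analytic on each coordinate subspace $\RR^m$. By Kolmogorov's law, a set that is invariant under finitely supported shifts has $\nu$-measure $0$ or $1$. The sets $\{\pi=0\}$ and $\{\pi=1\}$ are invariant under $\ell^2$, and $0<\E\pi(\xi)<1$. Both sets are therefore null, and we discard them.

(a) Let $0<c<1$. A real analytic function on $\RR^m$ that equals $c$ on a set of positive Lebesgue measure is constant. By Fubini's theorem, almost every $x$ with $\pi(x)=c$ satisfies $\pi(x+h)=c$ for all finitely supported $h$. The corresponding exponentials in \eqref{shift} span a dense subspace of $L^2(\nu)$. For such $x$ we would get $\Ind_A(x+\xi')=c$ almost surely, which is impossible. Hence $\nu(\pi=c)=0$.

(b) Let $V=\Phi^{-1}(\pi)$. For a unit vector $e\in\ell^2$, the Neyman--Pearson lemma gives
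\[
\langle\nabla\pi(x),e\rangle=\E\big[\Ind_A(x+\xi')\langle e,\xi'\rangle\big]\le\phi(V(x)),
\]
with equality only if
\begin{equation}\label{half}
\Ind_A(x+\xi')=\Ind\{\langle e,\xi'\rangle\ge-V(x)\}\quad\text{almost surely.}
\end{equation}
Thus $\|\nabla V\|_2\le1$.

If $\|\nabla V(x)\|_2=1$, then \eqref{half} holds with $e=\nabla V(x)$, and \eqref{shift} gives $V(x+h)=V(x)+\langle e,h\rangle$ for all $h\in\ell^2$. So the set $\{\|\nabla V\|_2=1\}$ is invariant, and $\nabla V$ is invariant on it. If this set had positive measure, Kolmogorov's law would make first $\nabla V=e$, and then $V(x)-\langle e,x\rangle$, almost surely constant. By \eqref{half}, $E$ would be a half-space. Hence $\|\nabla V\|_2<1$ almost surely.

Let $S_y=\{V\le y\}$ and $H(y)=\Phi^{-1}(\nu(S_y))$. Put $y_1=\Phi^{-1}(a)$ and $y_2=\Phi^{-1}(b)$. We must show that $H(y_2)-H(y_1)>y_2-y_1$, and we may assume that $H(y_2)<\infty$. Since $S_y+r\mathbb K\subset S_{y+r}$, inequality \eqref{iso} gives
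\begin{equation}\label{step}
H(y+r)\ge H(y)+r,\qquad y_1\le y<y+r\le y_2 .
\end{equation}
In particular, $\{y_1<V<y_2\}$ has positive measure.

Take $x$ in this set with $\|\nabla V(x)\|_2<1$. For all small rational $r>0$, there is a rational $y$ with
\[
V(x)-r<y<\inf_{h\in r\mathbb K}V(x+h).
\]
Then $x\in S_{y+r}\setminus(S_y+r\mathbb K)$, and $y_1<y<y+r<y_2$ if $r$ is small enough. There are countably many pairs $(y,r)$, so for one of them the set $S_{y+r}\setminus(S_y+r\mathbb K)$ has positive measure. For that pair \eqref{step} is strict. Adding \eqref{step} over $[y_1,y]$, $[y,y+r]$ and $[y+r,y_2]$ proves (b).

(c) Define $\pi'$ from $A'$. Applying the first paragraph to $A\setminus A'$ shows that $\pi>\pi'$ on an invariant set of full measure. Clearly $G'\ge G$. If $G'(a)=G(a)$, then $\{\pi'<a<\pi\}$ is null. By Fubini's theorem, for almost every $x$ and all $m$, the open set
\[
\{h\in\RR^m:\pi'(x+h)<a<\pi(x+h)\}
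\]
is null, and hence empty. Then $\{h\in\RR^m:\pi(x+h)>a\}$ has no boundary point: at such a point we would have $\pi=a>\pi'$, and the preceding set would be nonempty. It is therefore empty or all of $\RR^m$. So $\{\pi>a\}$ agrees almost surely with an invariant set, which contradicts $0<G(a)<1$.
\end{proof}

\end{document}
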